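\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\sP}{\mathsf P}
\newcommand{\fM}{\mathfrak M}\newcommand{\fF}{\mathfrak F}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}\newcommand{\id}{\mathrm{id}}
\newcommand{\mob}{\mathrm M}\newcommand{\bdy}{\mathrm L}
\newcommand{\sVec}{\mathrm{sVec}}\newcommand{\sigb}{\sigma_{\mathrm b}}
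\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The $\bZ/16$ Anomaly of Super-Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Levin attached a complex number to a super-modular category with time-reversal symmetry, and conjectured that it computes the $\bZ/16$ anomaly of topological superconductors. We prove the algebraic form of this conjecture for all pseudo-unitary super-modular categories. The number is always a sixteenth root of unity $e^{2\pi i\nu/16}$, it is invariant under symmetric anyon condensation, and the four binary digits of $\nu$ are the successive obstructions to extending the symmetry, without anomaly, to a minimal modular extension. The main tool is the M\"obius fusion algebra of Orii and Tachikawa. No field theory or bordism theory is used.
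\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation from physics}

This subsection describes the origin of the problem, and no proof depends on it. The anyons of a $(2+1)$-dimensional topological phase of electrons form a \emph{super-modular category} $\cB$. This is a ribbon fusion category whose only transparent simple objects are the unit and a fermion $f$. Suppose that the phase has a time-reversal symmetry with $\mathsf T^2=(-1)^F$. It may then be realizable only on the surface of a $(3+1)$-dimensional topological superconductor. These are believed to be classified by an \emph{anomaly} $\nu\in\bZ/16$ \cite{FCV,MFCV}, in agreement with the bordism group $\Omega_4^{\mathrm{Pin}^+}\cong\bZ/16$ \cite{KTTW}.

Wang and Levin \cite{WL} conjectured that $e^{2\pi i\nu/16}$ is given by the \emph{anomaly indicator}
\begin{equation}\label{eq:WL}
\sigma=\frac1D\sum_{Y\in\Irr(\cB)}d_Y\,\theta_Y\,\eta_Y,
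\qquad D=\Bigl(2\sum_{Y\in\Irr(\cB)}d_Y^2\Bigr)^{1/2}.
\end{equation}
Here $d_Y$ and $\theta_Y$ are the dimension and the twist, and $\eta_Y\in\{0,\pm1\}$ records the action of the symmetry. One cannot see from \eqref{eq:WL} that $\sigma$ has modulus one, let alone that its order divides $16$.

The conjecture is well supported by field theory. Tachikawa and Yonekura \cite{TY1,TY2} derived it from the crosscap state, assuming that the theory can be placed on non-orientable manifolds, and Mao and Wang \cite{MW} gave a folding argument. Tata, Kobayashi, Bulmash and Barkeshli \cite{TKBB} constructed a state sum on pin$^+$ four-manifolds whose value on $\mathbb{RP}^4$ is \eqref{eq:WL}. Debray, Ye and Yu \cite{DYY} obtained the formula from a bosonization conjecture. In these approaches the number $16$ comes from outside the category, through the classification of invertible phases or field theories.

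There is also a way to define the anomaly within category theory. Gauging the fermion parity replaces $\cB$ by a minimal modular extension, and the symmetry is free of anomaly if it extends to an anomaly-free symmetry of the result. One meets four obstructions in turn \cite{GV,FVM,BB,ABK}. They form the \emph{anomaly cascade} of Bulmash and Barkeshli \cite{BB}, and are expected to be the binary digits of $\nu$.

The conjecture thus makes three purely algebraic predictions. The number \eqref{eq:WL} should be a sixteenth root of unity. It should compute the four obstructions. Finally, it should be unchanged when anyons are condensed in a way that respects the symmetry. To our knowledge, none of the three had been deduced in general from the axioms for $\cB$ and its symmetry. We prove all of them. We make no claim about lattice Hamiltonians, and we do not construct a pin$^+$ field theory.

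Our starting point is the work of Orii and Tachikawa \cite{OT}. They introduced a $C^*$-algebra of ribbon graphs on the M\"obius band in order to prove a non-orientable Verlinde formula for modular categories, and they showed along the way that the bosonic indicator of \cite{WL,BBCJW} is a sign.\footnote{Super-modular categories are not treated in \cite{OT}. They are listed there among the topics of a planned companion paper for physicists, which we have not seen.}

\subsection{The indicator and its properties}

Let $\cB$ be a pseudo-unitary super-modular category. A \emph{reflection} of $\cB$ is a linear monoidal autoequivalence $\sP$ which inverts the braiding. An \emph{involution} is a reflection together with a monoidal isomorphism $\beta\colon\id\Rightarrow\sP^2$. It is \emph{coherent} if $\beta_{\sP X}=\sP(\beta_X)$ for all $X$.

Fix a coherent involution, and one of the two isomorphisms $\xi_f\colon f\to\sP f$ with $\sP(\xi_f)\xi_f=\beta_f$. For a simple object $Y$, the space $\Hom(\one\oplus f,Y\otimes\sP Y)$ has dimension at most one and carries a natural linear involution. The trace of this involution is $\eta_Y$; see Definition~\ref{def:eta}. We call these data a \emph{time-reversal structure} if $\eta_f=-1$, and we then define $\sigma$ by \eqref{eq:WL}.

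A \emph{minimal modular extension} of $\cB$ is a modular category $\cE\supset\cB$ of twice the dimension. Its central charge $c$ modulo $8$ is defined by $\lambda=e^{2\pi ic/8}$, where $\lambda$ is the normalized Gauss sum. We begin with the quantization of $\sigma$.

\begin{theorem}\label{thm:A}
Let $\cB$ be a pseudo-unitary super-modular category with a time-reversal structure.
\begin{enumerate}[label=(\alph*)]
\item There is $\nu=\nu(\cB)\in\bZ/16$ with $\sigma=e^{2\pi i\nu/16}$.
\item Every minimal modular extension of $\cB$ has $c\equiv\nu/4\pmod{1/2}$.
\item The invariant $\nu$ is additive under stacking, and takes all sixteen values.
\end{enumerate}
\end{theorem}

A modular category $\cE$ with a coherent involution has two bosonic indicators. One is $\lambda$, and the other is
\begin{equation}\label{eq:bosonic}
\sigb=(\dim\cE)^{-1/2}\sum_{Y\in\Irr(\cE)}d_Y\,\theta_Y\,\eta^{\mathrm b}_Y ,
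\end{equation}
where $\eta_Y^{\mathrm b}$ is defined like $\eta_Y$, using only $\Hom(\one,Y\otimes\sP Y)$. The next theorem identifies $\nu$ with the anomaly cascade.

\begin{theorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\sP$ extends to a reflection of some minimal modular extension $\cE$ if and only if $\nu\equiv0\pmod2$.
\item For any such extension of $\sP$, the isomorphism $\beta$ extends to a monoidal isomorphism $\id_\cE\Rightarrow\sP^2$ if and only if $\nu\equiv0\pmod4$.
\item Any such extension of $\beta$ is coherent if and only if $\nu\equiv0\pmod8$.
\item If it is coherent, then $\sigb=(-1)^{\nu/8}$.
\end{enumerate}
Moreover, $\nu=0$ if and only if $(\sP,\beta)$ extends to a coherent involution of a minimal modular extension with $\lambda=\sigb=1$.
\end{theorem}

The last theorem concerns the category $\cB_A^0$ of local modules over a condensable algebra $A$ which is compatible with the symmetry (Definition~\ref{def:symalg}).

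\begin{theorem}\label{thm:C}
For every symmetric condensable algebra $A$ in $\cB$, the category $\cB_A^0$ inherits a time-reversal structure, and $\nu(\cB_A^0)=\nu(\cB)$.
\end{theorem}

The proofs go as follows. In the M\"obius fusion algebra $\fM(\cB)$, the fermion running once around the core of the band gives a central element $\Gamma$, and the condition $\eta_f=-1$ says that $\Gamma^2=1$. Restricting the canonical trace to $\Gamma=1$ gives a state $\tau$. We have $\sigma=\tau(\Theta)$, where $\Theta$ is a Gauss sum of loops parallel to the boundary of the band. When the involution extends to $\cE$, a theorem of \cite{OT} forces $\Theta$ to be a multiple of $1$ or of $\Gamma$, and so $\sigma^4=1$. There are two obstructions to such an extension, each of order two, and we remove them by stacking. This gives $\sigma^{16}=1$.

The positivity of $\tau$ then shows that $\Theta$ acts as the scalar $\sigma$ where $\Gamma=1$. Combining this with Galois symmetry gives the relation to $c$. Multiplying $\Theta$ by a core loop colored by $A$ gives Theorem~\ref{thm:C}.

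\begin{remark}
For unitary $\cB$, the antilinear time reversal is obtained by composing $\sP$ with the duality and the dagger. The sign $\eta_Y$ is the reflection eigenvalue of an anyon paired with its mirror image, and $\eta_f=-1$ expresses $\mathsf T^2=(-1)^F$. Changing the sign of $\xi_f$ corresponds to replacing $\mathsf T$ by $\mathsf T(-1)^F$, and it sends $\nu$ to $-\nu$.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the definitions and the known results that we use. In Section~\ref{sec:mobius} we express $\sigma$ through the M\"obius fusion algebra and prove that it is multiplicative. Theorems~\ref{thm:A}(a),(b) and~\ref{thm:B} are proved in Section~\ref{sec:quant}, and Theorem~\ref{thm:C} in Section~\ref{sec:cond}. The examples of Section~\ref{sec:examples} complete the proof of Theorem~\ref{thm:A}(c).

\section{Setting}\label{sec:setting}

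\subsection{Conventions}

All braided fusion categories are over $\bC$ and pseudo-unitary, and carry the spherical structure with $d_X>0$. We suppress associativity constraints, and refer to \cite{EGNO} for standard facts. We write $c_{X,Y}$ for the braiding and $m_{X,Y}=c_{Y,X}c_{X,Y}$ for the monodromy, so that $\theta_{X\otimes Y}=m_{X,Y}(\theta_X\otimes\theta_Y)$. The fusion algebra $\fF(\cC)=K_0(\cC)\otimes\bC$ is a commutative $C^*$-algebra with $[Y]^*=[Y^\vee]$.

Let $\cE$ be modular, and put $D=(\dim\cE)^{1/2}$ and
\[
S_{X,Y}=\frac{\tr m_{X,Y}}D,\qquad
\chi_X([Y])=\frac{S_{X,Y}}{S_{\one,X}},\qquad
e_X=S_{\one,X}\sum_Y\overline{S_{X,Y}}\,[Y].
\]
The $\chi_X$ are the characters of $\fF(\cE)$, and the $e_X$ are the corresponding minimal projections. The number $\lambda=D^{-1}\sum_Yd_Y^2\theta_Y$ is a root of unity, and the relation $\sum_Yd_Y\theta_YS_{X,Y}=\lambda d_X\theta_X^{-1}$ can be written as
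\begin{equation}\label{eq:gauss}
\frac1D\sum_{Y\in\Irr(\cE)}d_Y\theta_Y\,[Y]=\lambda\sum_{X\in\Irr(\cE)}\theta_X^{-1}e_X .
\end{equation}
Each $\gamma\in\mathrm{Gal}(\overline\bQ/\bQ)$ defines a permutation $\hat\gamma$ of $\Irr(\cE)$ by $\gamma(\chi_X([Y]))=\chi_{\hat\gamma X}([Y])$.

\begin{theorem}[{\cite[Theorem II]{DLN}}]\label{thm:galois}
Choose a cube root of $\lambda$ and put $t_X=\theta_X/\lambda^{1/3}$. Then $\gamma^2(t_X)=t_{\hat\gamma X}$ for all $\gamma$ and $X$.
\end{theorem}

A \emph{condensable algebra} in $\cC$ is a commutative separable algebra $A$ with $\dim\Hom(\one,A)=1$ and $\theta_A=\id$. Its right modules form a fusion category $\cC_A$. A module $(W,\rho)$ is \emph{local} if $\rho\,m_{W,A}=\rho$. The local modules form a braided fusion category $\cC_A^0$ under $\otimes_A$, in which $W$ has dimension $d_W/d_A$ and twist $\theta_W$. If $\cC$ is modular, then $\cC_A^0$ is modular of dimension $\dim\cC/d_A^2$ and has the same $\lambda$ \cite[\S4]{KO}.

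\subsection{Super-modular categories}

Throughout, $\cB$ is super-modular. This means that its transparent objects form a copy of $\sVec$, with simple objects $\one$ and $f$. We have $c_{f,f}=-\id$ and $\theta_{f\otimes Y}=-\theta_Y$, so that $f\otimes Y\not\cong Y$ for simple $Y\in\cB$. If $A\in\cB$ is condensable, then $A$ does not contain $f$, and $\cB_A^0$ is super-modular of dimension $\dim\cB/d_A^2$, with fermion $f\otimes A$ \cite[\S4]{DNO}.

Let $\cE$ be a minimal modular extension, so that $\dim\cE=D^2$ with $D$ as in \eqref{eq:WL}. In $\cE$, the subcategories $\cB$ and $\sVec$ are each other's centralizers. The monodromy with $f$ therefore defines a $\bZ/2$-grading $\cE=\cB\oplus\cN$. For simple $X\in\cN$ we have
\begin{equation}\label{eq:odd}
\chi_X([f])=-1,\qquad \theta_{f\otimes X}=\theta_X .
\end{equation}
Two extensions $\iota\colon\cB\to\cE$ and $\iota'\colon\cB\to\cE'$ are \emph{equivalent} if there is a braided equivalence $F\colon\cE\to\cE'$ with a monoidal isomorphism $F\iota\cong\iota'$.

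\begin{theorem}[\cite{JFR,LKW}]\label{thm:16}
$\cB$ has exactly sixteen minimal modular extensions up to equivalence. Their values of $\lambda$ are distinct and form a coset of the group of sixteenth roots of unity.
\end{theorem}

The existence is the main theorem of \cite{JFR}. The rest is the statement that the extensions form a torsor over the group $\bZ/16$ of extensions of $\sVec$ \cite[Theorem 5.4]{LKW}; see also \cite{JFR} for the setting without unitarity.

\begin{definition}\label{def:stack}
For super-modular $\cB_1$ and $\cB_2$, let $g=f_1\boxtimes f_2$. Then $A=\one\oplus g$ is a transparent condensable algebra, and the \emph{stack} is the super-modular category
\[
\cB_1\odot\cB_2:=(\cB_1\boxtimes\cB_2)_A^0 .
\]
For minimal modular extensions $\cE_i=\cB_i\oplus\cN_i$ we put $\cE_1\odot\cE_2:=(\cE_1\boxtimes\cE_2)^0_A$.
\end{definition}

Since $g$ fixes no simple object, the simple objects of the stack are the free modules $(Y_1\boxtimes Y_2)\otimes A$, and each of them arises from exactly two pairs $(Y_1,Y_2)$. In particular $D=D_1D_2/2$. The category $\cE_1\odot\cE_2$ is a minimal modular extension of the stack with $\lambda=\lambda_1\lambda_2$. Its odd part consists of the $A$-modules in $\cN_1\boxtimes\cN_2$.

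\subsection{Involutions}

\begin{definition}\label{def:inv}
A \emph{reflection} of a braided fusion category $\cC$ is a $\bC$-linear monoidal autoequivalence $\sP$, with structure maps $J_{X,Y}\colon\sP X\otimes\sP Y\to\sP(X\otimes Y)$ and $J_0\colon\one\to\sP\one$, such that
\[
\sP(c_{X,Y})\,J_{X,Y}=J_{Y,X}\,c_{\sP Y,\sP X}^{-1}.
\]
An \emph{involution} is a reflection with a monoidal isomorphism $\beta\colon\id\Rightarrow\sP^2$. It is \emph{coherent} if $\beta_{\sP X}=\sP(\beta_X)$ for all $X$.
\end{definition}

Put $U_{X,Y}:=J_{X,Y}\,c_{\sP X,\sP Y}^{-1}\colon\sP Y\otimes\sP X\to\sP(X\otimes Y)$. The structure map of $\sP^2$ is
\[
K_{X,Y}:=\sP(J_{X,Y})J_{\sP X,\sP Y}=\sP(U_{X,Y})U_{\sP Y,\sP X}.
\]
Passing from $J$ to $U$ identifies our involutions with the anti-monoidal involutions of \cite{OT}; compare \cite[Remark 3.16]{OT}. A reflection satisfies $d_{\sP X}=d_X$, and $\theta_{\sP X}=\theta_X^{-1}$ for simple $X$.

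A \emph{$\sP$-structure} on $X$ is an isomorphism $\xi\colon X\to\sP X$ with $\sP(\xi)\xi=\beta_X$. A simple object $X\cong\sP X$ has exactly two of them, $\pm\xi_X$, and we take $\xi_\one=J_0$. Given $\sP$-structures $\xi$ on $X$ and $\xi'$ on $Z$, the naturality of $\beta$ shows that
\[
R_{\xi,\xi'}(\phi):=\xi'^{-1}\,\sP(\phi)\,\xi
\]
is a linear involution of $\Hom(X,Z)$. For any $Y$ we put
\[
b_Y:=U_{Y,\sP Y}(\beta_Y\otimes\id)\colon Y\otimes\sP Y\to\sP(Y\otimes\sP Y).
\]
By the naturality of $U$, we have $\sP(b_Y)b_Y=K_{Y,\sP Y}(\beta_Y\otimes\sP(\beta_Y))$. Hence $b_Y$ is a $\sP$-structure when $\beta$ is coherent.

\begin{definition}\label{def:eta}
Let $\cB$ have a coherent involution. Necessarily $\sP f\cong f$, and we choose a $\sP$-structure $\xi_f$. For $Y\in\Irr(\cB)$ and $x\in\{\one,f\}$, let $\eta_Y^x$ be the trace of $R_{\xi_x,b_Y}$ on $\Hom(x,Y\otimes\sP Y)$, and put
\[
\eta_Y:=\eta_Y^\one+\eta_Y^f .
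\]
The involution together with $\xi_f$ is a \emph{time-reversal structure} if $\eta_f=-1$.
\end{definition}

Thus $\eta_Y^x=\pm1$ if $\sP Y\cong Y^\vee\otimes x$, and $\eta_Y^x=0$ otherwise. In the first case $\theta_Y^2=\theta_x$. It follows that
\begin{equation}\label{eq:reim}
\operatorname{Re}\sigma=\frac1D\sum_Yd_Y\theta_Y\eta_Y^\one,\qquad
i\operatorname{Im}\sigma=\frac1D\sum_Yd_Y\theta_Y\eta_Y^f .
\end{equation}

We also need to transport involutions along condensation. A braided tensor functor $\Phi$ between categories with involutions is \emph{equivariant} if it is equipped with a monoidal isomorphism $\pi\colon\Phi\sP\Rightarrow\sP\Phi$ such that $\sP(\pi_X)\,\pi_{\sP X}\,\Phi(\beta_X)=\beta_{\Phi X}$.

\begin{definition}\label{def:symalg}
A condensable algebra $A$ is \emph{symmetric} if it is equipped with a $\sP$-structure $\xi_A\colon A\to\sP A$ which is an isomorphism of algebras.
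\end{definition}

\begin{lemma}\label{lem:descent}
Let $\sP$ be a reflection of $\cC$, let $A$ be condensable, and let $\xi_A\colon A\to\sP A$ be an algebra isomorphism.
\begin{enumerate}[label=(\alph*)]
\item $\sP$ induces a reflection of $\cC_A^0$, which sends $(W,\rho)$ to $\sP W$ with the action $\sP(\rho)J_{W,A}(\id\otimes\xi_A)$.
\item If $(\sP,\beta)$ is an involution and $A$ is symmetric, then $\beta$ makes this reflection an involution, which is coherent if $\beta$ is. The functor $\Phi(Y)=Y\otimes A$, on the subcategory of objects that centralize $A$, is equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Inverting the braiding of $\cC$ does not change the monoidal category of local modules, and inverts its braiding. So $\sP$ gives a braiding-inverting equivalence $\cC_A^0\to\cC_{\sP A}^0$, and we identify the target with $\cC_A^0$ through $\xi_A$. The structure maps are obtained from $J$ by passing to the quotients $W\otimes_AW'$.

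\medskip\noindent
(b) As $\sP(\xi_A)\xi_A=\beta_A$, the action on $\sP^2W$ is
\begin{equation}\label{eq:P2action}
\sP^2(\rho)\,K_{W,A}\,(\id\otimes\beta_A).
\end{equation}
So $\beta_W$ is $A$-linear, by the naturality and monoidality of $\beta$. Monoidality passes to the quotients, and the coherence equation is unchanged. Put $\pi_Y=J_{Y,A}(\id\otimes\xi_A)$. This is monoidal because $\xi_A$ is an algebra map and the two crossings of $A$ with $Y$ agree. Finally, $\sP(\pi_Y)\pi_{\sP Y}\Phi(\beta_Y)=K_{Y,A}(\beta_Y\otimes\beta_A)=\beta_{Y\otimes A}$.
\end{proof}

\section{The M\"obius fusion algebra of a super-modular category}\label{sec:mobius}

\subsection{Generalities on the M\"obius fusion algebra}

The definitions and the two theorems of this subsection are due to Orii and Tachikawa \cite{OT}. Let $\cC$ be a braided fusion category with an involution. Its \emph{M\"obius fusion algebra} $\fM(\cC)$ is the quotient of $\bigoplus_X\Hom(X,\sP X)$ by the relations
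\begin{equation}\label{eq:trace}
[X,ha]=[Y,\sP(a)h]\qquad(a\colon X\to Y,\ h\colon Y\to\sP X),
\end{equation}
with the product $[X,h][Y,k]=[X\otimes Y,J_{X,Y}(h\otimes k)]$. By \eqref{eq:trace}, the class of a morphism on a direct sum is the sum of the classes of its diagonal blocks. The \emph{core loops} and the \emph{boundary loops} are
\[
\mob(X):=[X,\xi_X]\quad(X\cong\sP X\text{ simple}),\qquad
\bdy(Y):=[Y\otimes\sP Y,b_Y].
\]
The first theorem does not require $\cC$ to be modular.

\begin{theorem}[{\cite[Propositions 3.22, 3.33, 3.36, Lemma 3.37]{OT}}]\label{thm:OT1}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The core loops form a basis of $\fM(\cC)$, and $\mob(\one)=1$. For a $\sP$-structure $\xi$ on $Z$, the coefficient of $\mob(X)$ in $[Z,\xi]$ is the trace of $R_{\xi_X,\xi}$.
\item $\fM(\cC)$ is a $C^*$-algebra with $\mob(X)^\star=\pm\mob(X^\vee)$. The coefficient $\varepsilon$ of the unit is a trace, and $\varepsilon(\mob(X)^\star\mob(X'))=\delta_{X,X'}$.
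\item $\bdy$ defines a unital $*$-homomorphism from $\fF(\cC)$ to the center of $\fM(\cC)$.
\end{enumerate}
\end{theorem}

Centrality is proved in \cite[Proposition 3.36(c)]{OT} by establishing the formula
\begin{equation}\label{eq:sandwich}
\bdy(Y)\,[Z,h]=\bigl[Y\otimes Z\otimes\sP Y,\ U_{Y,Z,\sP Y}(\beta_Y\otimes h\otimes\id)\bigr],
\end{equation}
where $U_{Y,Z,\sP Y}$ is the iterate of $U$. We will use this formula as well.

\begin{theorem}[{\cite[Proposition 4.10, Theorem 5.29]{OT}}]\label{thm:OT2}
Let $\cE$ be a modular category with an involution. Up to isomorphism there is a unique invertible object $O$ with $\beta_{\sP X}=\chi_{\sP X}([O])\,\sP(\beta_X)$ for all simple $X$. It satisfies $\sP O\cong O$, and there is a scalar $k$ with $|k|=1$ such that
\[
\sum_{X\in\Irr(\cE)}\theta_X\,\bdy(e_X)=k\,\mob(O).
\]
\end{theorem}

These constructions are functorial. An equivariant functor $\Phi$ respects $J$, $U$ and $\beta$. So $\Phi_*[X,h]:=[\Phi X,\pi_X\Phi(h)]$ is an algebra homomorphism, it takes classes of $\sP$-structures to classes of $\sP$-structures, and $\Phi_*\bdy(Y)=\bdy(\Phi Y)$.

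\subsection{The core loop of the fermion}

Let $\cB$ have a coherent involution, choose $\xi_f$, and put $\Gamma:=\mob(f)$.

\begin{lemma}\label{lem:Gamma}
$\Gamma$ is central in $\fM(\cB)$, and $-\Gamma^2=\bdy(f)=\eta_f\cdot1$. If $\eta_f=-1$, then $\Gamma^\star=\Gamma$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:trace} to the isomorphism $c_{X,Y}$ and using Definition~\ref{def:inv}, we get
\[
[X,h][Y,k]=\bigl[Y\otimes X,\ J_{Y,X}(k\otimes h)\,m_{Y,X}^{-1}\bigr].
\]
So $\Gamma$ is central, as $f$ is transparent. Applying \eqref{eq:trace} to $\id\otimes\xi_f\colon f\otimes f\to f\otimes\sP f$ gives
\[
\bdy(f)=\bigl[f\otimes f,\ U_{f,f}(\sP(\xi_f)^{-1}\beta_f\otimes\xi_f)\bigr]
=\bigl[f\otimes f,\ U_{f,f}(\xi_f\otimes\xi_f)\bigr].
\]
This is $-\Gamma^2$, because $U_{f,f}=-J_{f,f}$. It is also $\eta_f\cdot1$ by Theorem~\ref{thm:OT1}(a). Finally, $\Gamma^\star=\pm\Gamma$ and $\varepsilon(\Gamma^\star\Gamma)=1$, so the sign is $+$ when $\Gamma^2=1$.
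\end{proof}

From now on $\cB$ has a time-reversal structure, so that $(1+\Gamma)/2$ is a central projection.

\begin{definition}
We put $\tau(u):=\varepsilon(u(1+\Gamma))$ for $u\in\fM(\cB)$, and
\[
w:=\frac1D\sum_{Y\in\Irr(\cB)}d_Y\theta_Y\,[Y]\in\fF(\cB),\qquad \Theta:=\bdy(w).
\]
\end{definition}

The functional $\tau$ is positive, with $\tau(1)=1$ and $\tau(\Gamma u)=\tau(u)$. By Theorem~\ref{thm:OT1}(b), $\tau(u)$ is the sum of the coefficients of $1$ and $\Gamma$ in $u$. Together with Theorem~\ref{thm:OT1}(a) and \eqref{eq:reim}, this gives
\begin{equation}\label{eq:tau}
\eta_Y=\tau(\bdy(Y)),\qquad \sigma=\tau(\Theta),\qquad \operatorname{Re}\sigma=\varepsilon(\Theta).
\end{equation}
In the next proposition we do not assume that $\sP$ acts on $\cE$.

\begin{proposition}\label{prop:measure}
Let $\cE=\cB\oplus\cN$ be a minimal modular extension. For $X\in\Irr(\cE)$ put
\[
M_X:=\sum_{Y\in\Irr(\cB)}S_{X,Y}\,\eta_Y,\qquad \mu_X:=S_{\one,X}M_X .
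\]
\begin{enumerate}[label=(\alph*)]
\item $\mu$ is a probability distribution supported on $\Irr(\cN)$, and $\tau(\bdy(a))=\sum_X\mu_X\chi_X(a)$ for all $a\in\fF(\cB)$.
\item $\chi_X(w)=\lambda\theta_X^{-1}$ for $X\in\Irr(\cN)$. Hence $\sigma=\sum_X\mu_X\,\lambda\theta_X^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\alpha$ be the $*$-automorphism of $\fF(\cE)$ which is $1$ on $\cB$ and $-1$ on $\cN$. Then $E=(1+\alpha)/2$ is a positive unital map onto $\fF(\cB)$. By Theorem~\ref{thm:OT1}(c), $\varphi=\tau\circ\bdy\circ E$ is a state on $\fF(\cE)$. So the numbers $\varphi(e_X)$ form a probability distribution, and $\varphi=\sum_X\varphi(e_X)\chi_X$. Since $\eta$ is real, $\varphi(e_X)=\overline{\mu_X}$, and therefore $\varphi(e_X)=\mu_X$. We have $\varphi([f])=-1$, while $\chi_X([f])$ is $1$ on $\cB$ and $-1$ on $\cN$. This gives the claim on the support.

\medskip\noindent
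(b) Apply $\chi_X$ to \eqref{eq:gauss}. By \eqref{eq:odd}, the part of the sum with $Y\in\cN$ changes sign under $Y\mapsto f\otimes Y$, and so it vanishes. What remains is $\chi_X(w)$.
\end{proof}

\subsection{Stacking}

\begin{proposition}\label{prop:mult}
Time-reversal structures on $\cB_1$ and $\cB_2$ induce one on $\cB_1\odot\cB_2$, and its indicator is $\sigma_1\sigma_2$.
\end{proposition}

\begin{proof}
Give $\cB_1\boxtimes\cB_2$ the product involution. Its M\"obius fusion algebra is $\fM(\cB_1)\otimes\fM(\cB_2)$. Put $\xi_g=\xi_{f_1}\boxtimes\xi_{f_2}$, and let $\xi_A$ be the direct sum of $J_0$ and $\xi_g$. This is a $\sP$-structure on $A=\one\oplus g$. It is an algebra map exactly when the multiplication $g\otimes g\to\one$ intertwines $J_{g,g}(\xi_g\otimes\xi_g)$ with $J_0$, that is, when $\mob(g)^2=1$. This holds because $\mob(g)=\Gamma_1\otimes\Gamma_2$.

Lemma~\ref{lem:descent} now gives a coherent involution of the stack and an equivariant functor $\Phi=-\otimes A$. We give the fermion $\Phi(f_1\boxtimes\one)$ the $\sP$-structure coming from $\xi_{f_1}$. Then $\Gamma=\Phi_*(\Gamma_1\otimes1)$ has square $1$, so we have a time-reversal structure by Lemma~\ref{lem:Gamma}.

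The multiplication $g\otimes A\to A$ is an isomorphism of modules which respects the $\sP$-structures. Hence $\Phi_*(\Gamma_1\otimes\Gamma_2)=1$, and so $\Phi_*(1\otimes\Gamma_2)=\Gamma$. If $X_1$ or $X_2$ is not transparent, then $\Phi_*(\mob(X_1)\otimes\mob(X_2))$ is, up to sign, a core loop different from $1$ and $\Gamma$. Therefore $\tau\circ\Phi_*=\tau_1\otimes\tau_2$. Finally, $\Phi$ is two-to-one on simple objects and $D=D_1D_2/2$, so $\Phi_*(\Theta_1\otimes\Theta_2)=\Theta$. The claim follows from \eqref{eq:tau}.
\end{proof}

We will stack with one particular category, the semion--fermion theory of \cite{FCV}. Let $\cS$ be the Deligne product of $\sVec$ and the semion category. Its simple objects are $\one,f,s,f\otimes s$, with $s\otimes s\cong\one$ and $\theta_s=i$.

\begin{lemma}\label{lem:semion}
$\cS$ has a time-reversal structure with $\sigma=e^{\pm2\pi i/8}$. Its minimal modular extensions satisfy $\lambda^{16}=1$.
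\end{lemma}

\begin{proof}
The exchange $s\leftrightarrow f\otimes s$ is a group automorphism which inverts the twists. By the classification of pointed braided categories and the functors between them \cite[\S8.4]{EGNO}, it is induced by a reflection $\sP$, and there is a monoidal isomorphism $\beta\colon\id\Rightarrow\sP^2$.

To make $\beta$ coherent we argue as in \cite[\S6.1]{OT}. The scalars $o(X)=\sP(\beta_X)^{-1}\beta_{\sP X}$ form a character of the group of simple objects. For a $\sP$-structure $\xi_f$, the naturality of $\beta$ gives $\beta_{\sP f}=\sP^2(\xi_f)\sP(\xi_f)=\sP(\beta_f)$, so $o(f)=1$. Multiplying $\beta$ by a character $\psi$ multiplies $o(s)=\pm1$ by $\psi(f)$. Hence we may assume that $o=1$.

As $s\otimes\sP s\cong f$, we have $\bdy(s)=\eta_s\Gamma$ with $\eta_s=\pm1$. So $\Gamma^2=\bdy(s\otimes s)=1$, which gives $\eta_f=-1$ and $\eta_{f\otimes s}=-\eta_s$. With $D=\sqrt8$ we obtain $\sigma=(1+i\eta_s)/\sqrt2$. The product of the semion category and the Drinfeld center of $\sVec$ is a minimal modular extension with $\lambda=e^{2\pi i/8}$, and the last claim follows from Theorem~\ref{thm:16}.
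\end{proof}

\section{Quantization of the indicator}\label{sec:quant}

We try to extend first $\sP$, and then $\beta$, from $\cB$ to $\cE$. At each step we relate the obstruction to a power of $\sigma$.

\subsection{Extending the reflection}

\begin{lemma}\label{lem:extendP}
Every minimal modular extension $\cE$ of $\cB$ satisfies $\lambda^{32}=1$. The reflection $\sP$ extends to $\cE$ if and only if $\lambda=\pm1$. Hence it extends to some minimal modular extension if and only if $\lambda^{16}=1$, and in that case it extends to one with $\lambda=1$.
\end{lemma}

\begin{proof}
Let $\iota\colon\cB\to\cE$ be the inclusion, and let $\overline\cE$ be $\cE$ with the inverse braiding. Then $\iota\sP\colon\cB\to\overline\cE$ is a minimal modular extension with normalized Gauss sum $\lambda^{-1}$. By Theorem~\ref{thm:16}, $\lambda^2$ is a sixteenth root of unity, and the two extensions are equivalent if and only if $\lambda^2=1$. An equivalence between them is a reflection $F$ of $\cE$ with $F|_\cB\cong\sP$. Replacing $F$ by an isomorphic monoidal functor, we may take $F|_\cB=\sP$. The last claim follows from Theorem~\ref{thm:16} again.
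\end{proof}

\subsection{Extending the isomorphism $\beta$}

Suppose that $\sP$ has been extended to a reflection of $\cE=\cB\oplus\cN$. Then $\sP^2$ is a braided autoequivalence of $\cE$, and the maps $K_{X,Y}(\id\otimes\beta_Y)$ make $\sP^2|_\cN$ an autoequivalence of $\cN$ as a right $\cB$-module category.

A component of a faithfully graded fusion category is an invertible bimodule category over the trivial component. Thus $a\mapsto a\otimes-$ is an equivalence from $\cB$ to the category of right $\cB$-module endofunctors of $\cN$ \cite[Proposition 4.2, Theorem 6.1]{ENO}. So there is an invertible object $a\in\cB$, unique up to isomorphism, with natural isomorphisms $\kappa_X\colon a\otimes X\to\sP^2X$ satisfying
\begin{equation}\label{eq:kappa}
\kappa_{X\otimes Y}=K_{X,Y}(\kappa_X\otimes\beta_Y)\qquad(X\in\cN,\ Y\in\cB).
\end{equation}
We call $a$ the \emph{defect} of the extended reflection. It is our form of the second obstruction of \cite{BB,ABK}.

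\begin{lemma}\label{lem:defect}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The defect is $\one$ or $f$.
\item It is $\one$ if and only if $\beta$ extends to a monoidal isomorphism $\id_\cE\Rightarrow\sP^2$.
\item If the extended reflections of $\cE_1$ and $\cE_2$ have defects $f_1$ and $f_2$, then the induced reflection of $\cE_1\odot\cE_2$ has defect $\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\sP^2$ is braided, \eqref{eq:kappa} gives $\sP^2(m_{X,Y})\,\kappa_{X\otimes Y}=\kappa_{X\otimes Y}\,m_{a\otimes X,Y}$. By naturality the left side is $\kappa_{X\otimes Y}(\id_a\otimes m_{X,Y})$. Hence
\[
\id_a\otimes m_{X,Y}=m_{a\otimes X,Y}
=(\id_a\otimes c_{Y,X})(m_{a,Y}\otimes\id_X)(\id_a\otimes c_{X,Y}).
\]
So $m_{a,Y}=\id$ for all $Y\in\cB$, and $a$ is transparent.

\medskip\noindent
(b) An extension of $\beta$ solves \eqref{eq:kappa} with $a=\one$. Conversely, let $a=\one$, and let $\tilde\beta\colon\id_\cE\Rightarrow\sP^2$ be the natural isomorphism given by $\beta$ on $\cB$ and by $\kappa$ on $\cN$. Put
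\[
\omega_{X,Y}:=\tilde\beta_{X\otimes Y}^{-1}\,K_{X,Y}\,(\tilde\beta_X\otimes\tilde\beta_Y).
\]
This is the braided monoidal structure of $\sP^2$, transported to the identity functor. Thus
\[
\omega_{X\otimes Y,Z}(\omega_{X,Y}\otimes\id)=\omega_{X,Y\otimes Z}(\id\otimes\omega_{Y,Z}),
\qquad c_{X,Y}\,\omega_{X,Y}=\omega_{Y,X}\,c_{X,Y}.
\]
We have $\omega_{X,Y}=\id$ for $Y\in\cB$, by \eqref{eq:kappa} and the monoidality of $\beta$. The second identity gives the same for $X\in\cB$.

For simple $X,Y,Z\in\cN$, the first identity now reads $\omega_{X,Y}\otimes\id_Z=\id_X\otimes\omega_{Y,Z}$. Taking the partial trace over $Z$ shows that $\omega_{X,Y}$ is a scalar. These scalars satisfy $\omega_{X,Y}=\omega_{Y,Z}$ for all $X,Y,Z$, so they have a common value $z$. Replacing $\kappa$ by $z^{-1/2}\kappa$ preserves \eqref{eq:kappa} and makes $\omega$ the identity. Then $\tilde\beta$ is monoidal.

\medskip\noindent
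(c) By Lemma~\ref{lem:descent}(a), the product reflection of $\cE_1\boxtimes\cE_2$ descends to $\cE_1\odot\cE_2$, and it extends the reflection of $\cB_1\odot\cB_2$. The product of the two given isomorphisms is a natural isomorphism $\kappa_X\colon g\otimes X\to\sP^2X$ on $\cN_1\boxtimes\cN_2$. It satisfies \eqref{eq:kappa} for all $Y\in\cB_1\boxtimes\cB_2$.

Let $(X,\rho)$ be an $A$-module in $\cN_1\boxtimes\cN_2$. The action on $\sP^2X$ is \eqref{eq:P2action}. By \eqref{eq:kappa} for $Y=A$ and naturality,
\[
\sP^2(\rho)\,K_{X,A}(\kappa_X\otimes\beta_A)=\sP^2(\rho)\,\kappa_{X\otimes A}=\kappa_X(\id_g\otimes\rho),
\]
so $\kappa_X$ is $A$-linear. If $Y$ is also an $A$-module, then \eqref{eq:kappa} passes to the quotient $X\otimes_AY$. Since $g\otimes X=(g\otimes A)\otimes_AX$, the defect is $g\otimes A$. This module is isomorphic to the unit object $A$.
\end{proof}

\subsection{The order of the indicator}

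\begin{proposition}\label{prop:extended}
Suppose that $(\sP,\beta)$ extends to an involution of a minimal modular extension $\cE$. If the extension is coherent, then $\sigma=\sigb=\pm1$. Otherwise $\sigma=\pm i$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:OT1}(a), $\fM(\cB)$ is a subalgebra of $\fM(\cE)$, compatibly with $\bdy$ and $\varepsilon$. For simple $Y\in\cN$ we have $\bdy(f\otimes Y)=-\bdy(Y)$ and $\theta_{f\otimes Y}=\theta_Y$. So $\sum_{Y\in\Irr(\cN)}d_Y\theta_Y\bdy(Y)=0$, and
\[
\Theta=\frac1D\sum_{Y\in\Irr(\cE)}d_Y\theta_Y\,\bdy(Y)
\overset{\eqref{eq:gauss}}{=}\lambda\sum_X\theta_X^{-1}\bdy(e_X)
\overset{\text{Thm.~\ref{thm:OT2}}}{=}\lambda k^{-1}\,\mob(O)^{-1}.
\]
In the last step we used that the $\bdy(e_X)$ are orthogonal idempotents with sum $1$. As $\beta$ is coherent on $\cB$, the object $O$ centralizes $\cB$. So $O$ is $\one$ or $f$, and it is $\one$ exactly when the extension is coherent. In both cases $\sigma=\tau(\Theta)=\lambda k^{-1}$ has modulus one.

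If $O=\one$, then $\Theta$ is a scalar, so $\sigma=\varepsilon(\Theta)$. This is real by \eqref{eq:tau}, and it equals $\sigb$ by the first expression for $\Theta$ above. If $O=f$, then $\Theta$ is a multiple of $\Gamma$, so $\operatorname{Re}\sigma=\varepsilon(\Theta)=0$.
\end{proof}

\begin{proposition}\label{prop:fourth}
Suppose that $\sP$ has been extended to a reflection of a minimal modular extension. Then $\sigma^4=1$ if $\beta$ extends as well, and $\sigma^4=-1$ if it does not.
\end{proposition}

\begin{proof}
The first case is contained in Proposition~\ref{prop:extended}. For the second, consider $\cS$. Its reflection extends, by Lemmas~\ref{lem:semion} and~\ref{lem:extendP}. Its indicator $\sigma_\cS$ has fourth power $-1$, so by the first case its defect is the fermion.

If $\beta$ does not extend, the defect for $\cB$ is also the fermion. By Lemma~\ref{lem:defect}, the involution of $\cB\odot\cS$ then extends to a minimal modular extension. The first case and Proposition~\ref{prop:mult} give $(\sigma\sigma_\cS)^4=1$, so $\sigma^4=-1$.
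\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
Choose a minimal modular extension $\cE$. The normalized Gauss sum of $\cE\odot\cE$ is $\lambda^2$, which is a sixteenth root of unity by Lemma~\ref{lem:extendP}. By the same lemma, the reflection of $\cB\odot\cB$ extends to some minimal modular extension. The indicator of $\cB\odot\cB$ is $\sigma^2$, so $\sigma^8=\pm1$ by Proposition~\ref{prop:fourth}.
\end{proof}

\subsection{Relation to the central charge}

\begin{proposition}\label{prop:eigen}
Let $\cE$ be any minimal modular extension.
\begin{enumerate}[label=(\alph*)]
\item $\theta_X=\lambda/\sigma$ for every $X\in\Irr(\cE)$ with $M_X\neq0$.
\item $\tau(\Theta u)=\sigma\,\tau(u)$ for all $u\in\fM(\cB)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Proposition~\ref{prop:measure} writes $\sigma$ as a convex combination of the numbers $\lambda\theta_X^{-1}$ of modulus one. Since $|\sigma|=1$, each of these numbers that has non-zero weight equals $\sigma$.

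\medskip\noindent
(b) By (a) and Proposition~\ref{prop:measure},
\[
\tau\bigl((\Theta-\sigma)(\Theta-\sigma)^\star\bigr)=\sum_X\mu_X\,|\chi_X(w)-\sigma|^2=0 .
\]
The Cauchy--Schwarz inequality for $\tau$ gives $\tau((\Theta-\sigma)u)=0$.
\end{proof}

\begin{remark}
The vector $(M_X)_X$ is the crosscap state of \cite{TY1,TY2}. Part (a) says that it is an eigenvector of the Dehn twist, which is the property obtained there from geometry.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Let $\Sigma=\{X\mid M_X\neq0\}$, which is non-empty. The $\eta_Y$ are integers and $M_X/S_{\one,X}=\sum_Y\eta_Y\chi_X([Y])$. So every Galois automorphism $\gamma$ satisfies
\[
\gamma(M_X/S_{\one,X})=M_{\hat\gamma X}/S_{\one,\hat\gamma X},
\]
and $\hat\gamma$ preserves $\Sigma$. By Proposition~\ref{prop:eigen}(a), $t_X$ takes a single value $\zeta=(\lambda^{1/3})^2/\sigma$ on $\Sigma$. Theorem~\ref{thm:galois} then gives $\gamma^2(\zeta)=\zeta$ for all $\gamma$.

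We conclude by a familiar argument; compare \cite{CG,DLN}. If $n$ is the order of the root of unity $\zeta$, then every unit of $\bZ/n$ has square $1$, and this forces $n$ to divide $24$. Hence
\[
e^{4\pi ic}=\lambda^{16}=\sigma^{24}=\sigma^8=(-1)^\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (a) follows from Lemma~\ref{lem:extendP} and $\lambda^{16}=(-1)^\nu$. Part (b) is Proposition~\ref{prop:fourth}, and parts (c) and (d) are Proposition~\ref{prop:extended}. If $\nu=0$, we extend $\sP$ to the minimal modular extension with $\lambda=1$ and apply (b)--(d). The converse follows from (c) and (d).
\end{proof}

\section{Invariance under condensation}\label{sec:cond}

Let $A$ be a symmetric condensable algebra in $\cB$, and let $\cB'=\cB_A^0$. We mark with a prime the quantities attached to $\cB'$, so that $D'=D/d_A$ and $d'_W=d_W/d_A$. By Lemma~\ref{lem:descent}, $\cB'$ has a coherent involution, and $\Phi=-\otimes A$ is equivariant on $\sVec\subset\cB$. We give the fermion $f\otimes A$ the $\sP$-structure $J_{f,A}(\xi_f\otimes\xi_A)$. Then $\Gamma'^2=\Phi_*(\Gamma^2)=1$, so this is a time-reversal structure.

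To compare $\Theta$ and $\Theta'$, we carry out on the M\"obius band the comparison of ordinary Gauss sums in \cite[\S4]{KO}. Forgetting the module structure gives a linear map
\[
\Res\colon\fM(\cB')\to\fM(\cB),\qquad [W,h]\mapsto[W,h].
\]

\begin{lemma}\label{lem:res}
$\tau\circ\Res=\tau'$.
\end{lemma}

\begin{proof}
We check this on core loops, using Theorem~\ref{thm:OT1}(a). For $x\in\{\one,f\}$ we have $\Hom(x,W)=\Hom_A(x\otimes A,W)$. So both sides vanish on $\mob(W)$ unless $W$ is $A$ or $f\otimes A$. The unit of $A$ spans $\Hom(\one,A)$, and it is fixed by $R_{\xi_\one,\xi_A}$ because $\xi_A$ is an algebra map. Also $\Hom(f,A)=0$. Hence $\tau(\Res1)=\tau([A,\xi_A])=1$. Finally, $\Res\Gamma'=\Gamma\,[A,\xi_A]$, so $\tau(\Res\Gamma')=1$.
\end{proof}

We next define boundary loops for all $A$-modules, local or not.

\begin{lemma}\label{lem:LA}
There is an additive map $\bdy_A\colon K_0(\cB_A)\to\fM(\cB)$ such that
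\[
\bdy_A(Y\otimes A)=\bdy(Y)\,[A,\xi_A]\quad(Y\in\cB),\qquad
\bdy_A(W)=\Res\bdy'(W)\quad(W\text{ local}).
\]
\end{lemma}

\begin{proof}
\emph{Construction.} Let $p$ be the multiplication of $A$. Since $A$ is commutative and $\xi_A$ is an algebra map,
\begin{equation}\label{eq:anti}
\sP(p)\,U_{A,A}(\xi_A\otimes\xi_A)=\xi_A\,p .
\end{equation}
So the anti-monoidal functor $(\sP,U)$ sends a right module $(W,\rho)$ to the left module $\sP W$ with action $\sP(\rho)U_{W,A}(\xi_A\otimes\id)$. In the same way it sends a left module $V$ to a right module, and $U_{W,V}$ descends to an isomorphism $\sP V\otimes_A\sP W\to\sP(W\otimes_AV)$. The resulting action on $\sP^2W$ is \eqref{eq:P2action}, so $\beta_W$ is $A$-linear. Therefore $b_W$ descends to a morphism $\bar b_W$ on $W\otimes_A\sP W$, and we put
\[
\bdy_A(W):=[W\otimes_A\sP W,\ \bar b_W].
\]
By naturality this depends only on the isomorphism class of $W$. For $W=W_1\oplus W_2$, the morphism $\bar b_W$ exchanges the summands $W_1\otimes_A\sP W_2$ and $W_2\otimes_A\sP W_1$. These do not contribute to its class, so $\bdy_A$ is additive.

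\medskip\noindent
\emph{Free modules.} For $W=Y\otimes A$, identify the left module $A\otimes\sP Y$ with $\sP W$ through $U_{Y,A}(\xi_A\otimes\id)$. By the monoidality of $\beta$ and $\sP(\xi_A)^{-1}\beta_A=\xi_A$, the morphism $b_W$ becomes
\[
U_{Y,A,A,\sP Y}\,(\beta_Y\otimes\xi_A\otimes\xi_A\otimes\id).
\]
The quotient map to $W\otimes_A\sP W=Y\otimes A\otimes\sP Y$ is $\id\otimes p\otimes\id$. So \eqref{eq:anti} gives $\bar b_W=U_{Y,A,\sP Y}(\beta_Y\otimes\xi_A\otimes\id)$, and the first formula follows from \eqref{eq:sandwich}.

\medskip\noindent
\emph{Local modules.} The left action on $\sP W$ is the right action of Lemma~\ref{lem:descent}(a) composed with an inverse braiding. Hence, for local $W$, the object $W\otimes_A\sP W$ is the tensor product in $\cB'$. The maps $J$, $c$ and $\beta$ of $\cB'$ are induced by those of $\cB$, so $b'_W=\bar b_W$.
\end{proof}

\begin{lemma}\label{lem:nonlocal}
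For a simple $A$-module $W$, put $z_W:=\sum_{Y\in\Irr(\cB)}d_Y\theta_Y\dim\Hom(Y,W)$. Then $z_W=d_A\,d'_W\,\theta_W$ if $W$ is local, and $z_W=0$ otherwise.
\end{lemma}

\begin{proof}
The number $z_W$ is the trace of the twist of $W$ in $\cB$, which gives the first claim. Next, $\dim\Hom(Y,W)$ is the multiplicity of $W$ in $Y\otimes A$, and $\theta_A=\id$. Therefore
\[
\sum_W|z_W|^2=\sum_{Y,Z}d_Yd_Z\,\theta_Y\theta_Z^{-1}\dim\Hom(Y,Z\otimes A)=\sum_Zd_Z\tr m_{Z,A}.
\]
For simple $X$, the sum $\sum_Zd_Z\tr m_{Z,X}$ equals $d_X\dim\cB$ if $X$ is transparent, and vanishes otherwise \cite[\S8.20]{EGNO}. As $A$ contains $\one$ once and does not contain $f$, the total is $\dim\cB$. The local modules alone contribute $d_A^2\dim\cB'=\dim\cB$, so all other terms are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:LA} and~\ref{lem:nonlocal},
\[
\Theta\,[A,\xi_A]=\frac1D\sum_Yd_Y\theta_Y\,\bdy_A(Y\otimes A)
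=\frac1D\sum_{W\in\Irr(\cB_A)}z_W\,\bdy_A(W)=\Res\Theta' .
\]
Apply $\tau$ to both sides. The right side gives $\sigma'$, by Lemma~\ref{lem:res}. The left side gives $\sigma\,\tau([A,\xi_A])=\sigma$, by Proposition~\ref{prop:eigen}(b).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The even part of $SU(2)_6$}

Let $\cB$ be the subcategory of integer spins in the modular category of $SU(2)$ at level $6$. The objects of spin $0,1,2,3$ are $\one,\,Y,\,f\otimes Y,\,f$, where
\[
d_Y=1+\sqrt2,\qquad\theta_Y=i,\qquad Y\otimes Y\cong\one\oplus Y\oplus(f\otimes Y).
\]
This example goes back to \cite{FCV}, and its indicator is known \cite{WL,TY1,TKBB}. We recompute it in our conventions.

\begin{proposition}\label{prop:su2}
$\cB$ has a time-reversal structure with $\nu=\pm3$.
\end{proposition}

\begin{proof}
The conformal embedding $SU(2)_6\times SU(2)_6\subset\mathrm{Spin}(9)_1$ gives a condensable algebra in $\cB\boxtimes\cB$, whose summands have spins $(0,0),(1,2),(2,1),(3,3)$. A condensable algebra in a Deligne product which meets both factors trivially is the graph of a braiding-inverting equivalence between fusion subcategories \cite[Theorem 3.6]{DNO}. So $\cB$ has a reflection with $\sP Y\cong f\otimes Y$.

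The category $\cB$ is generated by $Y$, its cup and cap, and a vertex $Y\otimes Y\to Y$. After identifying $\sP^2Y$ with $Y$, the functor $\sP^2$ multiplies the cup by a scalar $z$, the cap by $z^{-1}$ and the vertex by a scalar $v$. The bigon is non-zero, so $v^2z=1$. Rescaling the identification makes $v=1$, and hence $z=1$. This gives a monoidal isomorphism $\beta\colon\id\Rightarrow\sP^2$. The fusion rules show that $\id_\cB$ has no non-trivial monoidal automorphism, so $\beta$ is coherent.

The algebra $\fM(\cB)$ has the basis $1,\Gamma$, and $\bdy(Y)=\eta_Y\Gamma$ with $\eta_Y=\pm1$. Applying $\bdy$ to the fusion rule gives
\[
\Gamma^2=1+(1+\eta_f)\,\eta_Y\Gamma .
\]
Since $\Gamma^2$ is a scalar by Lemma~\ref{lem:Gamma}, we get $\eta_f=-1$. Finally, $\tan(3\pi/8)=d_Y$, so
\[
\sigma=\frac{1+i\,\eta_Yd_Y}{(1+d_Y^2)^{1/2}}=e^{\pm3\pi i/8}.\qedhere
\]
\end{proof}

The central charge of $SU(2)_6$ is $9/4$, in agreement with Theorem~\ref{thm:A}(b).

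\begin{proof}[Proof of Theorem~\ref{thm:A}(c)]
Additivity is Proposition~\ref{prop:mult}, and $\pm3$ generates $\bZ/16$.
\end{proof}

\begin{corollary}
Consider the stack of $n$ copies of $\cB$, all with the same time-reversal structure. If it has a symmetric condensable algebra whose category of local modules is $\sVec$, then $16$ divides $n$.
\end{corollary}

\begin{proof}
Every time-reversal structure on $\sVec$ has $\sigma=1$, by \eqref{eq:WL}. So $3n\equiv0\pmod{16}$ by Theorem~\ref{thm:C}.
\end{proof}

\subsection{Weakly integral categories}

Recall that $\cB$ is \emph{weakly integral} if every $d_Y^2$ is an integer. This includes all pointed categories, which describe abelian anyons.

\begin{proposition}
The values of $\nu$ on weakly integral super-modular categories are exactly the even ones.
\end{proposition}

\begin{proof}
Stacks of copies of $\cS$ are pointed and realize every even value. Conversely, \eqref{eq:reim} and Theorem~\ref{thm:A}(a) show that $\cos(\pi\nu/8)$ is an integer combination of the numbers $d_Y/D$. If $\cB$ is weakly integral, these lie in a field generated by square roots of rational numbers, whose Galois group has exponent at most two. For odd $\nu$, however, $\cos(\pi\nu/8)$ generates a cyclic extension of $\bQ$ of degree four.
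\end{proof}

\begin{remark}
This agrees with the expectation of \cite{FCV,MFCV} that a symmetric gapped surface of a topological superconductor with odd $\nu$ must carry non-abelian anyons.
\end{remark}

\begin{thebibliography}{BBCJW}

\bibitem[ABK]{ABK} D.~Aasen, P.~Bonderson and C.~Knapp, \emph{Characterization and classification of fermionic symmetry enriched topological phases}, arXiv:2109.10911.

\bibitem[BB]{BB} D.~Bulmash and M.~Barkeshli, \emph{Anomaly cascade in (2+1)D fermionic topological phases}, arXiv:2109.10922.

\bibitem[BBCJW]{BBCJW} M.~Barkeshli, P.~Bonderson, M.~Cheng, C.-M.~Jian and K.~Walker, \emph{Reflection and time reversal symmetry enriched topological phases of matter: path integrals, non-orientable manifolds, and anomalies}, Commun. Math. Phys. \textbf{374} (2020) 1021--1124.

\bibitem[CG]{CG} A.~Coste and T.~Gannon, \emph{Congruence subgroups and rational conformal field theory}, arXiv:math/9909080.

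\bibitem[DLN]{DLN} C.~Dong, X.~Lin and S.-H.~Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015) 2121--2166.

\bibitem[DNO]{DNO} A.~Davydov, D.~Nikshych and V.~Ostrik, \emph{On the structure of the Witt group of braided fusion categories}, Selecta Math. \textbf{19} (2013) 237--269.

\bibitem[DYY]{DYY} A.~Debray, W.~Ye and M.~Yu, \emph{Bosonization and anomaly indicators of (2+1)-D fermionic topological orders}, arXiv:2312.13341.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. \textbf{1} (2010) 209--273.

\bibitem[FCV]{FCV} L.~Fidkowski, X.~Chen and A.~Vishwanath, \emph{Non-Abelian topological order on the surface of a 3D topological superconductor from an exactly solved model}, Phys. Rev. X \textbf{3} (2013) 041016.

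\bibitem[FVM]{FVM} L.~Fidkowski, A.~Vishwanath and M.~A.~Metlitski, \emph{Surface topological order and a new 't Hooft anomaly of interaction enabled 3+1D fermion SPTs}, arXiv:1804.08628.

\bibitem[GV]{GV} C.~Galindo and C.~F.~Venegas-Ram\'irez, \emph{Categorical fermionic actions and minimal modular extensions}, arXiv:1712.07097.

\bibitem[JFR]{JFR} T.~Johnson-Freyd and D.~Reutter, \emph{Minimal nondegenerate extensions}, J. Amer. Math. Soc. \textbf{37} (2024) 81--150.

\bibitem[KO]{KO} A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002) 183--227.

\bibitem[KTTW]{KTTW} A.~Kapustin, R.~Thorngren, A.~Turzillo and Z.~Wang, \emph{Fermionic symmetry protected topological phases and cobordisms}, JHEP \textbf{12} (2015) 052.

\bibitem[LKW]{LKW} T.~Lan, L.~Kong and X.-G.~Wen, \emph{Modular extensions of unitary braided fusion categories and 2+1D topological/SPT orders with symmetries}, Commun. Math. Phys. \textbf{351} (2017) 709--739.

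\bibitem[MFCV]{MFCV} M.~A.~Metlitski, L.~Fidkowski, X.~Chen and A.~Vishwanath, \emph{Interaction effects on 3D topological superconductors: surface topological order from vortex condensation, the 16 fold way and fermionic Kramers doublets}, arXiv:1406.3032.

\bibitem[MW]{MW} B.-B.~Mao and C.~Wang, \emph{Mirror anomaly in fermionic topological orders}, Phys. Rev. Research \textbf{2} (2020) 023339.

\bibitem[OT]{OT} I.~Orii and Y.~Tachikawa, \emph{M\"obius fusion algebra}, arXiv:2611.29234.

\bibitem[TKBB]{TKBB} S.~Tata, R.~Kobayashi, D.~Bulmash and M.~Barkeshli, \emph{Anomalies in (2+1)D fermionic topological phases and (3+1)D path integral state sums for fermionic SPTs}, Commun. Math. Phys. \textbf{397} (2023) 199--336.

\bibitem[TY1]{TY1} Y.~Tachikawa and K.~Yonekura, \emph{On time-reversal anomaly of 2+1d topological phases}, PTEP \textbf{2017} (2017) 033B04.

\bibitem[TY2]{TY2} Y.~Tachikawa and K.~Yonekura, \emph{Derivation of the time-reversal anomaly for (2+1)-dimensional topological phases}, Phys. Rev. Lett. \textbf{119} (2017) 111603.

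\bibitem[WL]{WL} C.~Wang and M.~Levin, \emph{Anomaly indicators for time-reversal symmetric topological orders}, Phys. Rev. Lett. \textbf{119} (2017) 136801.

\end{thebibliography}
\end{document}
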